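# Self-Consistency and the Finite-Energy Surface States of an Anisotropically Paired Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the gap equation forces a clean $d$-wave superconductor to have bound states of nonzero energy at a specular (110) wall, at every temperature $0<T<T_c$. The proof rests on an exact sum rule. It holds for anisotropic Fermi surfaces and allows attractive sub-dominant channels that leave the bulk stable. For a single channel we prove that the real self-consistent order parameter exists, is unique and is monotonic. On a cylindrical Fermi surface the states then appear beyond a single critical angle of incidence. This angle is below $\arcsin(105\pi/512)\approx40.1^\circ$ at all temperatures and tends to $\arcsin\sqrt{3/8}\approx37.8^\circ$ at $T_c$. For every other pair-breaking orientation we show that, at sufficiently weak coupling, any single-channel solution binds arbitrarily many states near grazing incidence.

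## I. Introduction

This paper concerns the bound states of nonzero energy in the surface density of states of a $d$-wave superconductor. The spectrum at a specular wall has been studied by many authors [1–6]. Buchholtz, Palumbo, Rainer and Sauls [3] distinguished two kinds of bound state in their numerical solutions. The zero-energy state [1] follows from a sign change of the bulk gap alone. The second kind lies in the well formed by the suppressed order parameter. They regarded it as not robust, since it needs a well of sufficient size.

Barash, Svidzinsky and Burkhardt [4] showed that at normal incidence any shallow well binds a state, taking the net suppression of the order parameter as given. They noted that their expansion fails at the (110) surface, where they found finite-energy states numerically. Recent calculations for that surface, at $T=0.2T_c$, show such a state at an angle of incidence of $45^\circ$ and none at $22.5^\circ$ [6]. To our knowledge, the existence of these states has not been derived from the gap equation. The difficulty is that the self-consistent profile is not known in closed form. In one dimension self-consistent solitons are reflectionless [7,8], and the $p$-wave polar state is likewise soluble [9], but a $d$-wave gap couples a continuum of inequivalent trajectories.

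We show that the size of the well can be controlled without solving for it. We obtain: 1) a sum rule that forces finite-energy states at a (110) wall, 2) the existence, uniqueness and monotonicity of the profile, 3) a temperature-independent bound on the critical angle, within $2.4^\circ$ of the best possible one, and 4) finite-energy states at the other pair-breaking orientations.

Section II collects the equations and a comparison principle. The four results are stated and derived in section III, and section IV summarizes them and their limits.

## II. Quasiclassical Theory

### A. Basic Equations

We use the weak-coupling model of Ref. [3], with $\hbar=k_B=1$ and $0<T<T_c$. The superconductor fills $x>0$. We assume that the wall is a mirror plane of the Fermi surface, and that each in-coming momentum $\mathbf p_{\rm in}$ is reflected into its mirror image $\mathbf p_{\rm out}$. The speed $v=|v_{f,x}|$ is bounded and is nonzero almost everywhere.

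The order parameter is real and bounded, $\Delta(\mathbf p,x)=\sum_{\mu=1}^M\Delta_\mu(x)\eta_\mu(\mathbf p)$. Each $\eta_\mu$ is bounded, and is even or odd under the mirror. The gap equation is

$$\Delta_\mu(x)=\lambda_\mu\langle\!\langle\eta_\mu f\rangle\!\rangle,\qquad \langle\!\langle\,\cdot\,\rangle\!\rangle=2\pi T\sum_{0<\omega<\omega_c}\langle\,\cdot\,\rangle .\tag{1}$$

Here $\lambda_\mu>0$, $\langle\cdot\rangle$ is the normalized Fermi-surface average, and $\omega$ runs over Matsubara frequencies up to the cutoff $\omega_c$. We write $\Delta_b(\mathbf p)\not\equiv0$ for the bulk gap and $E=(\omega^2+\Delta_b^2)^{1/2}$.

We unfold each trajectory onto the real line by setting $m(x)=\Delta(\mathbf p_{\rm out},x)/v$ for $x>0$ and $m(x)=\Delta(\mathbf p_{\rm in},-x)/v$ for $x<0$. Let $w=\omega/v$, which has a positive lower bound $w_0$. The transport equation and normalization condition read

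$$f'=-2wh,\qquad g'=2mh,\qquad h'=2mg-2wf,\qquad g^2+f^2-h^2=1 .\tag{2}$$

The diagonal propagator is $g$ and the two off-diagonal ones are $f\pm h$. In the bulk $g=\omega/E$, $f=\Delta_b/E$ and $h=0$.

Writing the usual Riccati amplitudes [10] as $\tanh\alpha$ and $\tanh\beta$, we have

$$f=\tanh(\alpha+\beta),\qquad g=\frac{\cosh(\alpha-\beta)}{\cosh(\alpha+\beta)},\qquad h=\frac{\sinh(\alpha-\beta)}{\cosh(\alpha+\beta)},$$

where $\alpha$ and $\beta$ are the bounded solutions of

$$\alpha'=m-w\sinh2\alpha,\qquad-\beta'=m-w\sinh2\beta .\tag{3}$$

For two profiles $m$ and $\tilde m$, the differences $\alpha-\tilde\alpha$ and $\beta-\tilde\beta$ obey linear equations with source $m-\tilde m$ and damping rate at least $2w$. Hence $\alpha$, $\beta$ and $f$ are increasing functionals of $m$, and

$$|\alpha-\tilde\alpha|(x)+|\beta-\tilde\beta|(x)\le\int e^{-2w|x-x'|}\,|m-\tilde m|(x')\,dx' .\tag{4}$$

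Since $m/w=\Delta/\omega$ is bounded, the same estimate holds for $f$, $g$ and $h$, up to a constant that is uniform on the Fermi surface. Comparison with constant profiles gives, with $\bar m=\sup|m|$,

$$|f|\le\frac{\bar m}{\sqrt{w^2+\bar m^2}},\qquad|f'|\le2\bar m .\tag{5}$$

The bound states on a trajectory are the eigenstates, inside the gap, of the Andreev Hamiltonian $H=v(-i\hat\tau_3\partial_x+m\hat\tau_1)$. An eigenspinor solves a first-order system and so vanishes nowhere. Every bound state therefore gives a delta peak of nonzero weight in the angle-resolved density of states at the wall.

### B. A Comparison Principle

Eliminating $g$ and $h$ from Eq. (2) gives $\mathcal L_m[f]=0$, where

$$\mathcal L_m[f]=-\frac{f''}{4w}+wf-m\,G[f],\qquad G[f]=\sqrt{1-f^2+\frac{f'^2}{4w^2}} .\tag{6}$$

**Lemma.** *On $[a,\infty)$ let $m_1\le m_2$ be bounded, with $m_2\ge0$. Let $f_1,f_2$ be $C^2$ functions with $|f_1|<1$, $0\le f_2<1$ and $\mathcal L_{m_1}[f_1]\le0\le\mathcal L_{m_2}[f_2]$. If $f_1(a)\le f_2(a)$, then $f_1\le f_2$.*

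*Proof.* Wherever $d=f_1-f_2$ is positive we have $f_1^2>f_2^2$, and so

$$-\frac{d''}{4w}+wd\le m_2\big(G[f_1]-G[f_2]\big)\le\frac{m_2|d'|}{2w}.$$

Suppose $\sup d>0$. For small $\tau>0$, the function $d-\tau(x-a)$ has an interior maximum at which $d\ge\frac12\sup d$, $d'=\tau$ and $d''\le0$. This contradicts the inequality as $\tau\to0$. ∎

Taking $f_1=-f$ and $f_2=m_2=0$ shows that $f\ge0$ on $[a,\infty)$ whenever $m\ge0$ there and $f(a)\ge0$.

## III. Results

In subsections A–C the bulk gap is odd under reflection at the wall, as it is for $d_{x^2-y^2}$ pairing at a (110) surface. Reversing the sign of $m$ changes neither $g$ nor the spectrum, so we may take

$$m(\pm\infty)=\pm\kappa,\qquad\kappa=|\Delta_b|/v,\qquad\Omega=E/v=\sqrt{w^2+\kappa^2}.$$

We use the standard supersymmetric factorization [11]. The operator $H$ anticommutes with $\hat\tau_2$, and on the subspace $\hat\tau_2=1$

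$$H^2/v^2=(\partial_x+m)(-\partial_x+m)=-\partial_x^2+\kappa^2+V,\qquad V=m^2+m'-\kappa^2 .\tag{7}$$

This operator has no zero mode, because $\exp\int^x m$ is not normalizable. The finite-energy bound states therefore correspond exactly to the negative eigenvalues $-b_j^2$ of $-\partial_x^2+V$. Each gives a pair $\pm\epsilon_j$ with $\epsilon_j^2=\Delta_b^2-v^2b_j^2>0$. The trial function $e^{-b|x|}$ with $b\to0$ shows that

$$Q\equiv\int_{-\infty}^\infty V\,dx<0\quad\Longrightarrow\quad\text{there is at least one pair.}\tag{8}$$

The term $m'$ contributes $+2\kappa$ to $Q$. The well must overcome this repulsion, so a shallow well is not enough on these trajectories.

### A. Sum Rule for a General Fermi Surface

We call a solution *regular* if the $\Delta_\mu$ are $C^1$ on $[0,\infty)$, with $\Delta_\mu-\Delta_\mu(\infty)$ and $\Delta_\mu'$ integrable. The odd components vanish at the wall by Eq. (1), so $m$ is continuous. We require that for all real $c_\mu$

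$$\sum_\mu\frac{c_\mu^2}{\lambda_\mu}\ge\Big\langle\!\!\Big\langle\frac{(\sum_\mu c_\mu\eta_\mu)^2}{E}\Big\rangle\!\!\Big\rangle .\tag{9}$$

This says that a small admixture $i\sum_\mu c_\mu\eta_\mu$ does not lower the bulk free energy at second order. Every stable real bulk phase satisfies it, and for $M=1$ it is the bulk gap equation.

**Result 1.** *Suppose that Eq. (9) holds, and that $\kappa$ takes more than $M$ positive values, even after any null set is removed. Then every regular solution has finite-energy bound states on a set of trajectories of positive measure. If $M=1$, they exist on every trajectory with*

$$\kappa\ge\kappa_*\equiv\frac{\langle\!\langle\Delta_b^4/E^3\rangle\!\rangle}{\langle\!\langle v|\Delta_b|^3/E^3\rangle\!\rangle}.\tag{10}$$

The threshold $\kappa_*$ is a weighted mean of $\kappa$ and involves only bulk quantities.

*Derivation.* By Eq. (2), $\partial_x(\omega g+\Delta f)=f\,\partial_x\Delta$. Averaging and using Eq. (1) gives the first integral associated with translation invariance,

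$$\langle\!\langle\omega g\rangle\!\rangle+\sum_\mu\frac{\Delta_\mu^2}{2\lambda_\mu}=\text{const}=\Big\langle\!\!\Big\langle\frac{\omega^2}{E}+\frac{\Delta_b^2}{2E}\Big\rangle\!\!\Big\rangle .\tag{11}$$

With Eq. (9) this implies, at each distance from the wall,

$$\langle\!\langle vX\rangle\!\rangle\le0,\qquad X=w\Big(g-\frac w\Omega\Big)+\frac{m^2-\kappa^2}{2\Omega},\tag{12}$$

with equality for $M=1$.

We now rewrite $X$ on a single trajectory. Put $\gamma=g+h>0$, $z=\Omega\gamma/w$ and $y=z'/2z$. Equation (2) gives $y=m-wf/\gamma$, and then

$$y'+y^2=m'+m^2+\frac{w^2(2h\gamma-f^2)}{\gamma^2}.$$

The normalization condition says $2h\gamma-f^2=\gamma^2-1$. Therefore

$$V=y'+y^2+\Omega^2(z^{-2}-1),\tag{13}$$

which is a form of the Gel'fand–Dikii equation [12]. Since $wg=w^2z/\Omega+f'/2$, we also have

$$X=\frac{w^2}{\Omega}(z-1)+\frac12\Big(f-\frac m\Omega\Big)'+\frac{\kappa^2V}{2\Omega^3}+\frac{w^2V}{2\Omega^3}.$$

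We insert Eq. (13) in the last term only, and integrate over the line. The total derivatives drop out, because $f-m/\Omega$ and $y$ vanish at both ends. Using $z^{-2}-3+2z=(1-z)^2(1+2z)/z^2$, we obtain

$$\int X\,dx=\frac{\kappa^2Q}{2\Omega^3}+P,\qquad P=\frac{w^2}{2\Omega^3}\int\Big[y^2+\Omega^2\frac{(1-z)^2(1+2z)}{z^2}\Big]dx\ge0 .\tag{14}$$

By Eq. (4), $\int v|X|\,dx$ is bounded uniformly on the Fermi surface. We may thus integrate Eq. (12) over $x>0$ and combine the two legs of each trajectory. The result is the sum rule

$$\Big\langle\!\!\Big\langle\frac{v^2\Delta_b^2}{E^3}\,Q\Big\rangle\!\!\Big\rangle\le-2\langle\!\langle vP\rangle\!\rangle ,\tag{15}$$

again with equality for $M=1$.

Suppose that $P=0$ almost everywhere. Then $z\equiv1$, so $V\equiv0$ by Eq. (13), and $m=\kappa\tanh\kappa(x-x_{\mathbf p})$ for some shift $x_{\mathbf p}$. On $x>0$ all the functions $m-\kappa$ lie in the span of the $M$ functions $\Delta_\mu-\Delta_\mu(\infty)$. For different $\kappa>0$ they decay at different exponential rates and are linearly independent. Hence $\kappa$ takes at most $M$ positive values, contrary to assumption.

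The right side of Eq. (15) is therefore strictly negative. So $Q<0$ on a set of positive measure, and Eq. (8) applies.

For $M=1$, write $\Delta=\Delta_b\psi(x)$ and extend $\psi$ as an odd function. Then $m=\kappa\psi$ and $Q=2\kappa-\kappa^2I$, where Eq. (15) gives

$$I\equiv\int_{-\infty}^\infty(1-\psi^2)\,dx>\frac2{\kappa_*} .\tag{16}$$

Thus $Q<2\kappa(1-\kappa/\kappa_*)$ for $\kappa>0$, which proves the criterion (10). ∎

The hypothesis on $\kappa$ cannot be dropped. If $M=1$ and $\kappa$ is constant, then $m=\kappa\tanh\kappa x$ and $f=m/\Omega$ solve Eqs. (1) and (6). In that case $V\equiv0$ and there is no finite-energy state. This is the known solution for the polar state [9].

### B. Order Parameter Profile

We now take $M=1$ and assume that $\kappa$ is bounded on the Fermi surface.

**Result 2.** *There is exactly one bounded real solution with $\psi(\infty)=1$. It is $C^1$ and nondecreasing, and $1-\psi$ and $\psi'$ decay faster than any power of $x$. In particular, it is regular. The number $N$ of finite-energy pairs on a trajectory is a finite, nondecreasing function of $\kappa$. There is a $\kappa_c>0$ such that $N\ge1$ exactly when $\kappa>\kappa_c$.*

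*Derivation.* We use monotone iteration [13]. The gap equation on $x\ge0$ is $\psi=\Phi[\psi]$, where

$$\Phi[\psi]=\frac{\langle\!\langle|\Delta_b|f\rangle\!\rangle}{\langle\!\langle\Delta_b^2/E\rangle\!\rangle},\qquad\Phi_0(t)=\frac{\langle\!\langle t\Delta_b^2/\sqrt{\omega^2+t^2\Delta_b^2}\rangle\!\rangle}{\langle\!\langle\Delta_b^2/E\rangle\!\rangle}.$$

The function $\Phi_0$ is the corresponding map in the bulk. It has $\Phi_0(1)=1$ and $\Phi_0'(1)<1$, and $\Phi_0(t)/t$ is strictly decreasing.

Since $m$ is odd, $\beta(x)=-\alpha(-x)$ and $f(0)=0$. By Eq. (5), $\Phi[\psi]$ is $C^1$, with derivative bounded by a multiple of $\sup|\psi|$. Equation (5) also gives $\sup|\psi|\le\Phi_0(\sup|\psi|)$ for every solution, so $|\psi|\le1$. By the Lemma, $\Phi[u_1]\le\Phi[u_2]$ for continuous profiles with $u_1\le u_2$ and $u_2\ge0$.

*Existence.* The iterates $\Phi^n[1]$ are nonnegative, decreasing in $n$ and equicontinuous. By Eq. (4) their limit $U$ is a solution. It lies above every continuous subsolution, meaning every bounded $u\le1$ with $u\le\Phi[u]$.

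To see that $U\not\equiv0$, fix $0<t<1$. Let $u=t\sin qx$ on $[0,\pi/q]$ and $u=0$ beyond. Then $f\ge0$, and $g\ge\sqrt{1-f^2}\ge w/\sqrt{w^2+t^2\kappa^2}$. The linear maximum principle, applied to Eq. (6) on this interval, gives

$$f\ge\frac{\kappa u}{\sqrt{w^2+t^2\kappa^2}\,(1+q^2/4w^2)},\qquad\text{so that}\qquad\Phi[u]\ge\frac{\Phi_0(t)/t}{1+q^2/4w_0^2}\,u .$$

For small $q$, therefore, $u$ is a subsolution.

*Monotonicity.* Let $U_a(x)=U(x-a)$ for $x\ge a$, and $U_a=0$ on $[0,a]$. Its propagator $f$ is nonnegative at $x=a$. The Lemma on $[a,\infty)$ gives $\Phi[U_a](x)\ge\Phi[U](x-a)=U_a(x)$. So $U_a$ is a subsolution, and $U_a\le U$ for every $a>0$.

*Decay.* For $x>L$ put $t=U(x-L)$. The profiles $m$ and $\max(m,\kappa t)$ agree to the right of $x-L$. Equation (4) and the monotonicity of $f$ give

$$U(x)\ge\Phi_0\big(U(x-L)\big)-Ce^{-2w_0L}.$$

Letting $x\to\infty$ and then $L\to\infty$ shows that $U(\infty)\ge\Phi_0(U(\infty))$. Hence $U(\infty)=1$. There are then constants $r<1$ and $R$ such that

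$$1-U(x)\le r\,[1-U(x-L)]+Ce^{-2w_0L}\qquad\text{for }x-L\ge R .$$

Iterating $n=\lceil\sqrt x\,\rceil$ times with $L=(x-R)/n$ gives $1-U=O(e^{-c\sqrt x})$. A bound of the same form for $U'$ follows from $f'=-2wh$ and Eq. (4) with $\tilde m=\kappa$.

*Uniqueness.* Let $\psi$ be any solution that tends to 1. Both $\psi$ and $-\psi$ are subsolutions, so $|\psi|\le U$. At the wall $g(0)=\cosh2\beta(0)$. For $\kappa>0$, $\beta(0)$ is an odd and strictly increasing functional of the profile on $x>0$. Unless $\psi=\pm U$, therefore, $\langle\!\langle\omega g(0)\rangle\!\rangle$ is strictly smaller for $\psi$ than for $U$. But Eq. (11), which needs no decay rate, gives the same value for both. Hence $\psi=U$.

*Threshold.* $N$ is the number of negative eigenvalues of the quadratic form

$$\frac1{\kappa^2}\int u'^2+\frac1\kappa\int\psi'u^2-\int(1-\psi^2)u^2 .\tag{17}$$

It is finite because $\int(1+|x|)|V|<\infty$ [14]. The form decreases with $\kappa$ because $\psi'\ge0$, and the set of $\kappa$ for which it takes a negative value is open.

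Finally, average the inequality $u(x)^2\le2u(x')^2+2|x-x'|\int u'^2$ over $x'$ with the probability density $\psi'(x')/2$. Integrating against $1-\psi^2$ gives $\int(1-\psi^2)u^2\le C\int(u'^2+\psi'u^2)$. So the form (17) is nonnegative for small $\kappa$. ∎

The sum rule also bounds the binding energies. For continuous, rapidly decaying $V$, the first trace formula gives $\sum_jb_j\ge-\frac14\int V$ [15]. With Eq. (16) this becomes

$$\sum_{j=1}^N\sqrt{1-\frac{\epsilon_j^2}{\Delta_b^2}}\;\ge\;\frac12\Big(\frac\kappa{\kappa_*}-1\Big).\tag{18}$$

### C. Cylindrical Fermi Surface

Let $\theta\in[0,\pi/2)$ be the angle of incidence at a (110) wall, and let $\Delta_0$ be the maximum bulk gap. In units with $\Delta_0=v_f=1$,

$$|\Delta_b|=\eta=\sin2\theta,\qquad v=\cos\theta,\qquad\kappa=2\sin\theta .$$

We define $\theta_c$ and $\theta_*$ by $\kappa_c=2\sin\theta_c$ and $\kappa_*=2\sin\theta_*$.

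**Result 3.** *Finite-energy bound states exist exactly for $\theta>\theta_c$. For all temperatures and cutoffs,*

$$0<\theta_c<\theta_*\le\arcsin\frac{105\pi}{512}\approx40.11^\circ .\tag{19}$$

*As $T/\Delta_0\to0$ and $\omega_c/\Delta_0\to\infty$, $\theta_*\to\arcsin(3\pi/16)\approx36.09^\circ$. As $T\to T_c$, that is $\Delta_0/T\to0$, $\theta_c\to\arcsin\sqrt{3/8}\approx37.76^\circ$. Close enough to $T_c$ there is exactly one pair for each $\theta>\theta_c$, and for $\sin^2\theta>3/8$*

$$\epsilon_1^2/\Delta_0^2\to\cos^2\theta\,\big(2\sqrt6\,\sin\theta-\tfrac32\big).\tag{20}$$

*Derivation.* Results 1 and 2 give $0<\theta_c<\theta_*$. The substitution $\theta\to\pi/2-\theta$ leaves $\eta$ unchanged. In Eq. (10) we may therefore replace $v$ by $\frac12(\cos\theta+\sin\theta)=\frac12\sqrt{1+\eta}$.

Thus $\kappa_*$ is the mean of $2\eta/\sqrt{1+\eta}$ with respect to $W(\eta)\,\eta^3\sqrt{1+\eta}\,d\theta$, where $W=2\pi T\sum_\omega E^{-3}$. The function being averaged increases with $\eta$, while $W$ decreases. By Chebyshev's integral inequality, replacing $W$ by a constant can only raise the mean:

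$$\kappa_*\le\frac{\int_0^{\pi/2}\sin^42\theta\,d\theta}{\int_0^{\pi/2}\cos\theta\,\sin^32\theta\,d\theta}=\frac{3\pi/16}{16/35}=\frac{105\pi}{256}.$$

In the low-temperature limit $\eta^2W\to1$ boundedly, so $\kappa_*\to(\pi/4)/(2/3)=3\pi/8$.

Near $T_c$ we trap $\psi$ between two profiles of Ginzburg–Landau form. All the $w$ are then large. Take $\chi=\tanh kx$, $S=1-\chi^2$ and $m=\kappa\chi$. For fixed $\delta>0$ put

$$f_\pm=\frac{\kappa\chi}\Omega\,(1+c_\pm S),\qquad c_\pm=\frac{\kappa^2-k^2\pm\delta}{2w^2}.$$

We have $\chi''=-2k^2\chi S$, $(\chi S)''=O(\chi S)$ and $G[f_\pm]=(w/\Omega)\,[1+\kappa^2S/2w^2+O(S/w^4)]$. Hence, uniformly in $x\ge0$ and $\theta$,

$$\mathcal L_m[f_\pm]=\frac{\kappa\chi S}\Omega\Big[\pm\frac\delta{2w}+O(w^{-3})\Big].$$

The Lemma gives $f_-\le f\le f_+$. So $\Phi[\chi]-\chi$ lies between the two values $\chi S\,\langle\!\langle\eta^2c_\pm/E\rangle\!\rangle/\langle\!\langle\eta^2/E\rangle\!\rangle$. Since $\langle\eta^4\rangle=3/8$ and $\langle\eta^2v^2\rangle=1/4$,

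$$2\omega^3\langle\eta^2c_\pm/E\rangle\to\tfrac38-\tfrac14(k^2\mp\delta)$$

uniformly in $\omega\ge\pi T$.

Fix $k<k_0<K$, where $k_0=\sqrt{3/2}$. Close enough to $T_c$, $\tanh kx$ is then a subsolution and $\tanh Kx$ is a supersolution. Iterating downward from the latter and using uniqueness, we find

$$\tanh kx\le\psi(x)\le\tanh Kx\qquad(x\ge0).$$

The upper bound gives $I\ge2/K$, and hence $\kappa_c\le K$ by Eq. (8).

For the opposite bound set $\tau=(K-k)/k$, so that $|\psi-\chi|\le(K-k)|x|S\le\tau\sqrt S$. Integrating the term $(\psi-\chi)'u^2$ by parts, and using $1-\psi^2\le S$, gives

$$\int(u'^2+Vu^2)\ge(1-\kappa\tau)\int u'^2-\kappa(\kappa-k+\tau)\int Su^2 .\tag{21}$$

Thus $\kappa_c\ge k-\tau$, and $\kappa_c\to k_0$.

The Pöschl–Teller operator $-\partial_x^2-l(l+1)k^2S$ has the negative eigenvalues $-k^2(l-j)^2$ for integers $0\le j<l$ [16]. In Eq. (21), for $\kappa\le2$, the limiting value of $l(l+1)$ is at most $2(2-k_0)/k_0^2<2$. So there is at most one pair.

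Equation (21) bounds its eigenvalue from below. The Pöschl–Teller ground state, used as a trial function, bounds it from above. Both bounds tend to $-(\kappa-k_0)^2$, which gives Eq. (20). ∎

In particular, the trajectory along the gap maximum, $\theta=45^\circ$, carries a pair at every temperature. This accounts for the state found numerically in Refs. [4,6]. Near $T_c$ its energy is about $0.991\Delta_0$.

### D. Other Surface Orientations

We keep the cylindrical Fermi surface and a single channel, and tilt the lattice by an angle $\phi_o$ from the surface normal. The order parameter is $\Delta(x)\eta$. On the out-going and in-coming legs $\eta=\eta_e\pm\eta_a$, where

$$\eta_e=\cos2\phi_o\cos2\theta,\qquad\eta_a=-\sin2\phi_o\sin2\theta .$$

Let $s=\sin^22\phi_o$, with $0<s<1$. We fix $T$ and $T_c$, and eliminate the coupling in the usual way, $2/\lambda=\langle\!\langle1/\omega\rangle\!\rangle-\ln(T_c/T)$. Weak coupling then means large $\omega_c$. The constants below do not depend on $\omega_c$ or on the solution.

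**Result 4.** *For sufficiently large $\omega_c$, every bounded continuous solution that tends to the bulk value $\Delta_0$ obeys*

$$\inf_x|\Delta(x)|\le C\,[\ln(\omega_c/\pi T)]^{-s}<\Delta_0 .\tag{22}$$

*Its number of finite-energy bound states tends to infinity as $\theta\to\pi/2$.*

That a given well traps grazing quasiparticles is known [4,5]. What must be shown is that the gap equation produces a well.

*Derivation.* Let $D=\sup|\Delta|$. Equation (4) with $\tilde m=0$, together with $2|\eta_{\rm in}\eta_{\rm out}|\le\eta_{\rm in}^2+\eta_{\rm out}^2$, gives $\langle|\eta f|\rangle\le\min(D/2\omega,1)$. The gap equation then implies

$$\langle\!\langle\max(1/\omega-2/D,\,0)\rangle\!\rangle\le\ln(T_c/T).$$

So $D$ stays bounded as $\omega_c\to\infty$.

Linearizing Eq. (3) now gives $f=\int e^{-2w|x-x'|}m(x')\,dx'+O(\omega^{-3})$, uniformly. Let $q=2w$. Let $K_N$ and $K_D$ denote $q^2(q^2-\partial_x^2)^{-1}$ on the half-line, with Neumann and Dirichlet conditions respectively. The gap equation becomes

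$$\big\langle\!\big\langle\omega^{-1}\big[\eta_e^2(1-K_N)+\eta_a^2(1-K_D)\big]\Delta\big\rangle\!\big\rangle=O(1).$$

We integrate this against $te^{-tx}$. With $u(t)=\int_0^\infty te^{-tx}\Delta\,dx$, the result is

$$\Big\langle\!\!\Big\langle\frac1\omega\Big[(\eta_e^2+\eta_a^2)\,\frac{t^2\,[u(t)-u(q)]}{t^2-q^2}+\eta_a^2\,\frac{t\,u(q)}{t+q}\Big]\Big\rangle\!\!\Big\rangle=O(1).\tag{23}$$

Here $|u|\le D$ and $|u(t)-u(q)|\le2D|\ln(t/q)|$. We may therefore replace both $t^2/(t^2-q^2)$ and $t/(t+q)$ by 1 for $q<t$ and by 0 otherwise. The error in the bracket is $O(\min(q/t,t/q))$, and its Matsubara sum with weight $1/\omega$ is bounded.

Choose the unit of length so that $q=\omega/(\pi T\cos\theta)$. Put $\ell=\ln t$, with $1\le\ell\le\ell_c=\ln(\omega_c/\pi T)$, and let $Y(\ell)=\int_0^\ell u(e^\sigma)\,d\sigma$. For a bounded Lipschitz function $F$,

$$2\pi T\sum_{q<t}\frac{F(\ln q)}\omega=\int_0^\ell F(\sigma)\,d\sigma+O(1+|\ln\cos\theta|),$$

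since the error in the $n$th cell is $O(n^{-2})$. The error term is integrable in $\theta$. Using $\langle\eta_e^2+\eta_a^2\rangle=1/2$ and $\langle\eta_a^2\rangle=s/2$, Eq. (23) reduces to

$$\ell\,Y'-(1-s)Y=O(1).$$

Hence $(\ell^{s-1}Y)'=O(\ell^{s-2})$, which is integrable, and $|Y(\ell_c)|\le C\ell_c^{1-s}$.

If $\Delta$ has a zero, the first inequality in Eq. (22) is trivial. Otherwise $\Delta$ has a fixed sign, so $|Y(\ell_c)|\ge\ell_c\inf|\Delta|$, and the inequality follows. The second inequality holds because $\Delta_0$ has a positive limit as $\omega_c\to\infty$.

There is thus an interval, of some length $L$, on which $|\Delta|\le r\Delta_0$ with $r<1$. Consider spinors on the out-going leg whose components are combinations of the first $n$ Dirichlet modes of this interval. They form a space of dimension $2n$, on which

$$\|H\Psi\|\le\big(n\pi v/L+r\Delta_0|\eta_{\rm out}|\big)\,\|\Psi\| .$$

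As $\theta\to\pi/2$ the prefactor tends to $r\Delta_0|\cos2\phi_o|$. The continuum edge $\Delta_0\min(|\eta_{\rm in}|,|\eta_{\rm out}|)$ tends to the larger value $\Delta_0|\cos2\phi_o|$. By the min–max principle for $H^2$, there are at least $2n$ bound states close enough to grazing incidence. None has zero energy, because $\eta_{\rm in}$ and $\eta_{\rm out}$ have the same sign there. ∎

## IV. Conclusions

We have studied how self-consistency constrains the finite-energy surface states found in Ref. [3]. Whether one particular trajectory carries such a state depends on the well, but the gap equation puts a lower bound on the size of that well. At a (110) wall the states are present at every temperature, for any Fermi surface and any attractive channels meeting the conditions of Result 1. For a single channel with a mirror-odd gap, they are absent only if $|\Delta_b|/|v_{f,x}|$ is constant wherever the gap is nonzero.

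On a cylindrical Fermi surface with one channel, every trajectory with $\theta\ge40.2^\circ$ carries a pair. The limit $T\to T_c$ shows that this angle cannot be lowered below $37.76^\circ$. At the other pair-breaking orientations the states appear at least near grazing incidence, when the coupling is weak enough.

All of this applies to clean superconductors with specular walls and a real order parameter that is uniform along the surface. At low temperatures, surface phases that break time-reversal symmetry may have a lower free energy [17], and we have not treated them. At oblique orientations we have assumed that a solution exists, and we have not proved the net suppression that Ref. [4] uses at normal incidence.
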